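\documentclass[twoside]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Ce}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Ze}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{$\theta$-deformations of Spectral Metric Spaces}
\author{Claude}
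\date{Autonomous unpublished manuscript}

\begin{abstract}
Li proved that the $\theta$-deformations of a connected compact spin
manifold are compact quantum metric spaces. We replace the manifold by
an arbitrary spectral metric space with an action of the $n$-torus.
The conclusion persists when the $C^*$-algebra is commutative or
subhomogeneous, and it fails in general. It holds for all
$\beta$-H\"older actions and all $\theta$ if and only if $\beta>n/4$.
Thus a Lipschitz action suffices exactly when $n\le 3$. We also find the
critical exponent for each individual $\theta$. Our examples answer a
question of Kaad: the external product of two spectral metric spaces
need not be a spectral metric space.
\end{abstract}

\maketitle

\section{Introduction}\label{intro:sec}

A spectral triple $(\cA,\cH,D)$ carries a seminorm $L(a)=\|[D,a]\|$.
Connes \cite{Connes89} used it to define a (possibly $+\infty$-valued)
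metric
\begin{equation}\label{metric:eq}
\rho_L(\varphi,\varphi')=\sup\{|\varphi(a)-\varphi'(a)|:a\in\cA,\ L(a)\le1\}
\end{equation}
on the state space of the $C^*$-algebra $A=\overline{\cA}$. When
$\rho_L$ induces the weak-$*$ topology, one has a compact quantum metric
space in the sense of Rieffel \cite{Rieffel98}, and the triple is called
a \emph{spectral metric space} \cite{BMR10}. It is natural to ask which
constructions with spectral triples preserve this property.

One basic construction is the $\theta$-deformation of Connes and Landi
\cite{CL01,CD02}. Its input is a spectral triple with an action $\sigma$
of the torus $\T^n$, together with a real skew-symmetric $n\times n$
matrix $\theta$. It changes the product of the algebra and keeps the
spectrum of $D$. The construction was introduced for manifolds, but
makes sense for all equivariant spectral triples
\cite{Yamashita10,Cacic15}. Li \cite[Theorem 1.1]{Li05} proved that every
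$\theta$-deformation of a connected compact spin manifold is a spectral
metric space, and in \cite{Li06} he proved that these spaces depend
continuously on $\theta$. His proof uses the Clifford bundle to show that
the torus action on the deformed algebra is Lipschitz.

For general spectral triples, the closest work known to us is that of
Kaad \cite{Kaad23}. He asked whether the external product of two spectral
metric spaces is a spectral metric space. He proved this for the class of
\emph{matrix} spectral metric spaces, in which compactness is assumed
uniformly over all matrix amplifications, and showed that quantum tori
belong to this class. Cocycle twists of crossed products are treated in
\cite{CJ26}, for weighted Lip-norms which do not come from a Dirac
operator.

In this paper we deform an arbitrary spectral metric space, making no
assumption on matrix amplifications. Given $\beta>0$, we call the action
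\emph{$\beta$-H\"older} if there is a constant $C$ with
\begin{equation}\label{holder:eq}
\|(\sigma_x-\id)^{\lceil\beta\rceil}(a)\|\le C\,|x|^{\beta}L(a)
\qquad(x\in\T^n,\ a\in\cA).
\end{equation}
For $\beta\le1$ this is the usual H\"older condition. For $\beta=1$ we
call the action \emph{Lipschitz}. The arithmetic of $\theta$ enters
through the following numbers, where $N$ is a positive integer:
\begin{gather*}
\nu_\theta(N)=\#\{p\in\Ze^n:|p|\le N,\ \dist(\theta p,\Ze^n)\le 1/N\},\\
\kappa_\theta(N)=\Bigl(\frac{N^n}{\nu_\theta(N)}\Bigr)^{1/4},\qquad
\beta(\theta)=\limsup_{N\to\infty}\frac{\log\kappa_\theta(N)}{\log N}.
\end{gather*}
Note that $0\le\beta(\theta)\le n/4$. We call $\theta$ \emph{rational} if
all its entries are rational. Our main theorem is the following.

\begin{theorem}\label{main:thm}
Let $(\cA,\cH,D)$ be a spectral metric space with an action of $\T^n$.
Its $\theta$-deformation is a spectral metric space in each of the
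following cases:
\begin{enumerate}
\item the irreducible representations of $A$ have bounded finite
dimension (for instance, $A$ is commutative);
\item $\theta$ is rational;
\item the action is $\beta$-H\"older for some $\beta>\beta(\theta)$ (for
instance, $\beta>n/4$).
\end{enumerate}
\end{theorem}

Case (1) contains Li's theorem, and needs no manifold and no regularity
of the action. Cases (1) and (2) have a short proof, and most of the work
goes into case (3). All three hypotheses are sharp.

\begin{theorem}\label{sharp:thm}
For every $n\ge2$ and $\beta>0$ there is a spectral metric space $X$ with
a $\beta$-H\"older action of $\T^n$ such that the $\theta$-deformation of
$X$ is not a spectral metric space in each of the following cases:
\begin{enumerate}
\item $\beta<\beta(\theta)$, in which case its diameter is infinite;
\item $\beta\le1/2$ and $\theta$ is not rational;
\item $\beta\le n/4$ and $\theta$ lies outside a set of Lebesgue measure
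zero.
\end{enumerate}
The triple $X$ is $s$-summable for every $s>0$, and every irreducible
representation of its $C^*$-algebra is finite-dimensional. If
$\beta<n/2$, the external product of $X$ with itself has infinite
diameter.
\end{theorem}

\begin{corollary}\label{threshold:cor}
Let $n\ge2$ and $\beta>0$. The following are equivalent:
\begin{enumerate}
\item every $\theta$-deformation of every spectral metric space with a
$\beta$-H\"older action of $\T^n$ is a spectral metric space;
\item $\beta>n/4$.
\end{enumerate}
In particular, (1) holds for Lipschitz actions if and only if $n\le3$.
\end{corollary}

Taking $\beta=1/2$, we get a single spectral metric space whose
$\theta$-deformation is a spectral metric space exactly for rational
$\theta$. The last assertion of Theorem~\ref{sharp:thm} answers Kaad's
question negatively. By \cite[Theorem 1.1]{Kaad23}, it also shows that a
spectral metric space need not be a matrix spectral metric space. One
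borderline case, for exceptional $\theta$ and $\beta=\beta(\theta)$, is
not decided here; see Remark~\ref{gap:remark}.

The exponent $n/4$ has two sources. Up to frequency $N$, a quantum torus
behaves like an algebra of matrices of size
$q\approx\kappa_\theta(N)^2\le N^{n/2}$. Amplifying a linear estimate to
$q\times q$ matrices can cost a factor $q$, but the Leibniz rule reduces
the cost to $\sqrt q$, up to a logarithm. We obtain this gain by
iterating over spectral cutoffs. The iteration is modelled on Gromov and
Milman's derivation of concentration from a Poincar\'e inequality
\cite{GM83}.

The paper is organized as follows. Section~\ref{prelim:sec} recalls the
definitions. Section~\ref{slice:sec} gives a criterion for a deformation
to be metric and settles cases (1) and (2) of Theorem~\ref{main:thm}.
The approximation of quantum tori by matrices is in
Section~\ref{folner:sec}. We finish the proof of Theorem~\ref{main:thm}
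in Section~\ref{main:sec}, and prove Theorem~\ref{sharp:thm} in
Section~\ref{sharp:sec}.

Throughout, $n\ge2$, $\T^n=\R^n/\Ze^n$ and $e(t)=e^{2\pi it}$. We write
$|\cdot|$ for the Euclidean norm on $\R^n$ and for the distance to $0$ in
$\T^n$. Tensor products of $C^*$-algebras are spatial. The letter $C$
denotes a positive constant which may change from line to line. It
depends only on $n$ unless we say otherwise.

\section{Preliminaries}\label{prelim:sec}

\subsection{Spectral metric spaces}
A \emph{spectral triple} $(\cA,\cH,D)$ consists of a unital
$*$-subalgebra $\cA\subseteq B(\cH)$ and a self-adjoint operator $D$ with
compact resolvent, such that every $a\in\cA$ preserves the domain of $D$
and $[D,a]$ extends to a bounded operator $\delta(a)$. We put
$L(a)=\|\delta(a)\|$ and let $A$ be the norm closure of $\cA$. We use
Rieffel's criterion in the following form.

\begin{proposition}[{\cite[Proposition 1.6, Theorem 1.8]{Rieffel98}}]
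\label{rieffel:prop}
A spectral triple is a spectral metric space if and only if the image of
$\{a\in\cA:L(a)\le1\}$ in $A/\Ce$ is totally bounded. The metric $\rho_L$
has finite diameter if and only if this image is bounded.
\end{proposition}

An \emph{action} of $\T^n$ on the triple is a strongly continuous unitary
representation $U$ on $\cH$ which commutes with $D$, and for which $\cA$
is the algebraic direct sum of the spaces
\[
\cA_p=\{a\in\cA:\sigma_x(a)=e(p\cdot x)a\text{ for all }x\},
\qquad p\in\Ze^n.
\]
Here $\sigma_x(a)=U_xaU_x^*$. Larger domains are discussed in
Remark~\ref{domain:remark}.

\subsection{Quantum tori and $\theta$-deformations}
The quantum torus $\cT_\theta$ is the universal $C^*$-algebra generated by
unitaries $u_p$, $p\in\Ze^n$, with
\begin{equation}\label{relation:eq}
u_pu_r=e^{i\pi p\cdot\theta r}u_{p+r}.
\end{equation}
Thus $u_p^*=u_{-p}$ and $u_pu_r=e(p\cdot\theta r)u_ru_p$. The torus acts
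by $\tau_x(u_p)=e(p\cdot x)u_p$. There is a faithful tracial state $\tr$
for which the $u_p$ form an orthonormal basis of $L^2(\cT_\theta)$.

We follow the formulation of \cite{CD02} and \cite[Section 3]{Li05}. Let
$\cH_p$ be the $p$-isotypic subspace of $\cH$.

\begin{definition}
The \emph{$\theta$-deformation} of $(\cA,\cH,D)$ is the triple
$(\cA_\theta,\cH_\theta,D_\theta)$, where
\[
\cA_\theta=\bigoplus_p\cA_p\otimes u_p\subseteq A\otimes\cT_\theta,\qquad
\cH_\theta=\overline{\bigoplus_p\cH_p\otimes u_p}\subseteq
\cH\otimes L^2(\cT_\theta),
\]
and $D_\theta$ is the restriction of $D\otimes1$. We write $A_\theta$ for
the closure of $\cA_\theta$, $L_\theta$ for the seminorm, and $\alpha_x$
for the action $\sigma_x\otimes\id=\id\otimes\tau_x$ on $A_\theta$.
\end{definition}

Put $\Delta=\delta\otimes\id:\cA_\theta\to B(\cH)\otimes\cT_\theta$. Right
multiplications by the $u_r$ commute with $a$ and $\Delta(a)$, and the
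images of $\cH_\theta$ under them decompose $\cH\otimes L^2(\cT_\theta)$
into an orthogonal sum. Hence restriction to $\cH_\theta$ preserves the
norms of $a$ and $\Delta(a)$ (compare \cite[Proposition 5.8]{Li05}), and
\[
L_\theta(a)=\|\Delta(a)\|\qquad(a\in\cA_\theta).
\]

\begin{remark}\label{domain:remark}
One may enlarge $\cA_\theta$ by any elements of $A_\theta$ which have
bounded commutator with $D_\theta$ and whose Fourier components lie in
$\cA_\theta$. The Fej\'er means of such an element converge to it in norm
and have no larger seminorm, so the metric does not change. The same
applies to $\cA$. In particular, let $M$ be as in \cite{Li05}, and let
$\cA$ be spanned by the homogeneous smooth functions. Then our metric is
the one defined by $C^\infty(M_\theta)$. The undeformed triple is a
spectral metric space by the Arzel\`a--Ascoli theorem, since $L$ is the
Lipschitz seminorm of the geodesic distance.
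\end{remark}

\subsection{Fourier multipliers}
Let $\alpha$ be a strongly continuous isometric action of $\T^n$ on a
Banach space. The \emph{frequencies} of a vector are the $p$ for which
its $p$-th Fourier component is nonzero. If the frequencies of $v$ lie in
$\{|p|\le N\}$, Bernstein's inequality for functions of exponential type
gives
\begin{equation}\label{bernstein:eq}
\|\alpha_x(v)-v\|\le2\pi N|x|\,\|v\|.
\end{equation}

Fix an even real function $\chi\in C_c^\infty(\R^n)$ with $\chi(\xi)=1$
for $|\xi|\le1$ and $\chi(\xi)=0$ for $|\xi|\ge2$. Let $V_N$ multiply the
$p$-th Fourier component by $\chi(p/N)$. It is the integral of
$\alpha_{x/N}$ against a fixed Schwartz function, so it has norm at most
$C$ for every invariant seminorm that we use. Put
\[
\Psi_j=V_{2^{j+1}}-V_{2^j}.
\]
The frequencies of $\Psi_j(v)$ lie in $\{2^j\le|p|\le2^{j+2}\}$, and
$\Psi_j$ annihilates all frequencies $|p|\le 2^j$.

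Fix also a Schwartz function $G\ge0$ on $\R^n$ with $\int G=1$ whose
Fourier transform vanishes for $|\xi|\ge1$, and put
\[
\Phi_N=\int_{\R^n}G(x)\,\alpha_{x/N}\,dx.
\]
This map annihilates all frequencies $|p|\ge N$. On a $C^*$-algebra it is
unital and positive.

\subsection{Lattices}
The covolume of a lattice is computed in its real span, and
$\covol\{0\}=1$. A sublattice $W$ of $\Lambda$ is \emph{primitive} if
$W=\Lambda\cap\R W$. We use three standard facts (see \cite{Cassels}).
\begin{itemize}
\item[(L1)] If $W\subseteq\Lambda$ is primitive, the orthogonal
projection of $\Lambda$ onto $W^\perp$ is a lattice of covolume
$\covol\Lambda/\covol W$.
\item[(L2)] If $\Lambda$ has full rank and covolume $1$, and $W$ is
primitive in the dual lattice, then $\Lambda\cap W^\perp$ spans $W^\perp$
and has covolume $\covol W$.
\item[(L3)] (Minkowski) The product of the successive minima of
$\Lambda$ is at most $\covol\Lambda$ times a constant depending only on
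the rank.
\end{itemize}

\section{Lip-norms and Slices}\label{slice:sec}

For $y\in A\otimes\cT_\theta$ and a bounded functional $\psi$ on
$\cT_\theta$, write $y_\psi=(\id\otimes\psi)(y)$. We compare the
$C^*$-norm with the two norms
\[
\|y\|_w=\sup_{\|\psi\|\le1}\|y_\psi\|,\qquad
\|y\|_c=\sup_{\varphi,\psi\text{ states}}
(\varphi\otimes\psi)(y^*y)^{1/2}.
\]
Both are invariant under $\sigma\otimes\id$. Every $\psi$ with
$\|\psi\|\le1$ has the form $\langle\rho(\cdot)\eta,\zeta\rangle$, where
$\rho$ is a representation and $\|\eta\|,\|\zeta\|\le1$. Hence
$\|y\|_w\le\|y\|_c\le\|y\|$.

For $a=\sum_p a_p\otimes u_p\in\cA_\theta$ and $\|\psi\|\le1$ we have
$a_\psi\in\cA$ and $\delta(a_\psi)=(\id\otimes\psi)(\Delta(a))$. Therefore
\begin{equation}\label{slice:eq}
L(a_\psi)\le L_\theta(a),\qquad (\alpha_x(a))_\psi=\sigma_x(a_\psi).
\end{equation}
Taking $\psi=\tr(\,\cdot\,u_p^*)$ gives
\begin{equation}\label{coefficient:eq}
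L(a_p)\le L_\theta(a),\qquad \|a_p\|\le\|a\|_w.
\end{equation}

The next criterion is a variant of \cite[Theorem 4.1]{Li05}.

\begin{proposition}\label{criterion:prop}
Let $(\cA,\cH,D)$ be a spectral metric space with an action of $\T^n$.
Suppose that for every $\varepsilon>0$ there is a finitely supported
$m:\Ze^n\to\Ce$ such that
\[
\Bigl\|a-\sum_pm(p)\,a_p\otimes u_p\Bigr\|\le\varepsilon L_\theta(a)
\qquad(a\in\cA_\theta).
\]
Then the $\theta$-deformation is a spectral metric space.
\end{proposition}

\begin{proof}
Fix a state $\varphi$ of $A$. Modulo scalars, it suffices to consider the
set $S$ of all $a\in\cA_\theta$ with $L_\theta(a)\le1$ and
$\varphi(a_0)=0$. By (\ref{coefficient:eq}) and
Proposition~\ref{rieffel:prop}, each set $\{a_p:a\in S\}$ has totally
bounded image in $A/\Ce$. It is then totally bounded in $A$. Indeed, for
$p=0$ apply the map $b\mapsto b-\varphi(b)1$, and for $p\ne0$ apply the
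$p$-th Fourier projection; these are bounded maps $A/\Ce\to A$ which
recover $a_p$. By hypothesis $S$ lies within $\varepsilon$ of a totally
bounded set for every $\varepsilon>0$, so it is totally bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:thm}(1) and (2)]
If $k\theta$ has integer entries, then every $u_{kp}$ is central, so the
image of $\cT_\theta$ in any irreducible representation has dimension at
most $k^n$. In both cases, therefore, one of the algebras $A$ and
$\cT_\theta$ has only irreducible representations of dimension at most
some $d<\infty$. We can compute $\|y\|$ by applying these representations
to that tensor factor. Each resulting matrix has size at most $d$, and
its entries have norm at most $\|y\|_w$. Hence $\|y\|\le d\,\|y\|_w$.

Let $\omega(x)=\sup\{\|\sigma_x(b)-b\|:b\in\cA,\ L(b)\le1\}$. By
Proposition~\ref{rieffel:prop}, $\omega$ is continuous and $\omega(0)=0$.
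From (\ref{slice:eq}) we get
\[
\|\alpha_x(a)-a\|\le d\,\omega(x)L_\theta(a).
\]
Integrating against Fej\'er kernels verifies the hypothesis of
Proposition~\ref{criterion:prop}.
\end{proof}

\section{Matrix Approximation of Quantum Tori}\label{folner:sec}

In this section $\theta$ and $N$ are fixed, and no constant depends on
them. Our aim is the following comparison of norms.

\begin{proposition}\label{compare:prop}
If $y\in\cA_\theta$ has its frequencies in $\{|p|\le N\}$, then
\[
\|y\|_c\le C\,\kappa_\theta(N)\,\|y\|_w.
\]
\end{proposition}

We shall construct an almost invariant projection of rank at most
$C\kappa_\theta(N)^2$ in a representation of $\cT_\theta$. The split form
on $\Ze^{2n}$ used below appears in the work of Rieffel and Schwarz
\cite{RS99}. Our representation is of the Heisenberg type used by Rieffel
in \cite{Rieffel88}.

\subsection{Isotropic sublattices}
On $\R^{2n}$ let $J(x,y)=(y,x)$ and $B(v,v')=Jv\cdot v'$. Put
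\[
g(p,k)=\bigl(p/N,\;N(k-\theta p)\bigr),\qquad\Lambda=g(\Ze^n\times\Ze^n).
\]
As $\theta$ is skew-symmetric,
$B(g(p,k),g(p',k'))=p\cdot k'+p'\cdot k$. So $\Lambda$ has covolume $1$,
the form $B$ is integral and hyperbolic on it, and its dual lattice is
$J\Lambda$. A sublattice is \emph{isotropic} if $B$ vanishes identically
on it.

\begin{lemma}\label{lattice:lemma}
There is an isotropic sublattice $\Gamma\subseteq\Lambda$ of rank $n$
with $\covol\Gamma\le C/\nu_\theta(N)$.
\end{lemma}

\begin{proof}
Let $S=\{v\in\Lambda:|v|<1\}$. The ball of radius $\sqrt2$ contains at
least $\nu_\theta(N)$ points of $\Lambda$, and is covered by $C$ sets of
diameter less than $1$. Hence $\nu_\theta(N)\le C\,\#S$. For $v,v'\in S$
the integer $B(v,v')$ has modulus less than $1$. So
$W_0=\Lambda\cap\R S$ is primitive and isotropic, and has rank at most
$n$. Since $S$ spans $\R W_0$, the Voronoi cell of $W_0$ lies in the ball
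of radius $n$. Comparing volumes gives $\#S\cdot\covol W_0\le C$. Thus
$\covol W_0\le C/\nu_\theta(N)$.

It remains to show that a primitive isotropic $W$ of rank $r<n$ lies in a
primitive isotropic lattice of rank $r+1$ and covolume at most
$C\covol W$. The $B$-annihilator of $W$ is $W^\circ=(JW)^\perp$, and it
contains $W$. Let $\Lambda'$ be the orthogonal projection of
$\Lambda\cap W^\circ$ onto $W^\circ\cap W^\perp$. This projection
preserves $B$, so $B$ is integral on $\Lambda'$. By (L2) and (L1),
$\covol\Lambda'=1$. By Witt's theorem, $\mathbb QW$ is contained in an
isotropic subspace of $\mathbb Q\Lambda$ of dimension $n$. Hence
$\Lambda'$ has a nonzero vector $v$ with $B(v,v)=0$.

We claim that $v$ can be chosen with $|v|\le C$. If $\Lambda'$ has a
nonzero vector of length less than $1$, that vector will do. Otherwise
(L3) provides $2n-2r$ independent vectors of $\Lambda'$ of length at most
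$C$. Their Gram matrix for $B$ belongs to a finite set of integer
matrices depending only on $n$, and it represents zero nontrivially over
$\mathbb Q$. So some nonzero integer combination of these vectors, with
coefficients bounded by $C$, is isotropic. This proves the claim.

Lift $v$ to $\tilde v\in\Lambda\cap W^\circ$. Then $W+\Ze\tilde v$ is
isotropic, with covolume $|v|\covol W$. Passing to the primitive lattice
with the same span does not increase the covolume.
\end{proof}

\subsection{F{\o}lner projections}
Below, $\|\cdot\|_1$ is the trace norm.

\begin{lemma}\label{folner:lemma}
For every $\eta>0$ there are a unital representation $\rho$ of
$\cT_\theta$ on a Hilbert space $\cK$ and a nonzero projection $Q$ on
$\cK$, of rank $q\le C\kappa_\theta(N)^2$, such that
\begin{equation}\label{folner:eq}
\|\rho(u_p)Q\rho(u_p)^*-Q\|_1\le\eta q\qquad(|p|\le N).
\end{equation}
Here $C$ depends only on $n$ and $\eta$.
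\end{lemma}

\begin{proof}
Take $\Gamma$ from Lemma~\ref{lattice:lemma}, and put
\[
P=\{p:g(p,k)\in\Gamma\text{ for some }k\},\qquad
Y=\{k:g(0,k)\in\Gamma\}.
\]
Let $E=\R P$ and $\bar P=\Ze^n\cap E$. Write $\Pi$ for the orthogonal
projection onto $E$, and put $\Pi^\perp=1-\Pi$, $d=n-\dim E$ and
$h=\covol\bar P$. The lattice $Y$ has rank $d$, and $Y\subseteq E^\perp$
by isotropy. So $\covol Y\ge h$ by (L2).

For $g(p,k)\in\Gamma$ put $\theta_0p=\Pi k$. This is well defined, and
extends to a linear map $\theta_0:E\to E$, which is skew-symmetric by
isotropy. Moreover
\begin{equation}\label{integral:eq}
p'\cdot\theta_0p\in\Ze\qquad(p\in P,\ p'\in\bar P).
\end{equation}
Put $\theta_1=\Pi\theta\Pi-\theta_0\Pi$, and let $\pm is_j$ be its
nonzero eigenvalues, with $s_j>0$. Projecting $\Gamma$ along
$0\oplus E^\perp$ gives the lattice $\{(p/N,-N\theta_1p):p\in P\}$, with
kernel $0\oplus NY$. By (L1),
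\[
\covol\Gamma=N^d\covol Y\cdot N^{d-n}\,[\bar P:P]\,h
\prod_j(1+N^4s_j^2).
\]
Multiplying by $N^n$ and taking square roots, we obtain
\begin{equation}\label{budget:eq}
\prod_j(1+N^2s_j)\cdot[\bar P:P]^{1/2}\cdot N^dh\le C\kappa_\theta(N)^2.
\end{equation}

Choose a homomorphism $R:\Ze^n\to\bar P$ which is the identity on
$\bar P$, and extend it linearly. Put $\theta_2=R^{t}\theta_0R$ and
$\theta_3=\theta-\theta_1-\theta_2$. Then $\Pi\theta_3\Pi=0$. We now
represent the relation (\ref{relation:eq}) for each of
$\theta_1,\theta_2,\theta_3$. The three ranks will match the three
factors in (\ref{budget:eq}). Put $\eta'=\eta/(n+2)$.

\emph{The matrix $\theta_1$.} By the normal form of a skew-symmetric
matrix, there are real-linear contractions $z_j:\R^n\to\Ce$ with
$p\cdot\theta_1r=\sum_js_j\operatorname{Im}(z_j(p)\overline{z_j(r)})$.
Let $\mathsf a$ be the annihilation operator on the one-mode Fock space,
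and let $W(z)=\exp(z\mathsf a^*-\bar z\mathsf a)$. Since
$W(z)W(z')=e^{i\operatorname{Im}(z\bar z')}W(z+z')$, the unitaries
$\bigotimes_jW(\sqrt{\pi s_j}\,z_j(p))$ satisfy (\ref{relation:eq}) for
$\theta_1$. Let $Q_j$ project onto the first $q_j$ number states. The
commutator $[\mathsf a^*,Q_j]$ has rank one and norm $\sqrt{q_j}$.
Differentiating $t\mapsto W(tz)Q_jW(tz)^*$ gives
\[
\|W(z)Q_jW(z)^*-Q_j\|_1\le2|z|\sqrt{q_j}.
\]
For $|z|\le\sqrt{\pi s_j}\,N$ this is at most $\eta'q_j$, with a suitable
$q_j\le C(1+N^2s_j)$.

\emph{The matrix $\theta_2$.} Take an irreducible family of unitaries
$v_p$, $p\in\bar P$, with $v_pv_r=e^{i\pi p\cdot\theta_0r}v_{p+r}$. By
(\ref{integral:eq}), $v_p$ is a scalar for $p\in P$. So the $v_p$ span an
algebra of dimension at most $[\bar P:P]$, and they act on a space of
dimension at most $[\bar P:P]^{1/2}$. The unitaries $v_{Rp}$ satisfy
(\ref{relation:eq}) for $\theta_2$. We take the identity as the
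projection.

\emph{The matrix $\theta_3$.} Let $Z=\Pi^\perp\Ze^n$, a lattice of
covolume $1/h$ in $E^\perp$. Put $M=(\Pi+\frac12\Pi^\perp)\theta_3$ and
$b(p,r)=p\cdot M\Pi^\perp r$. Then $b(p,r)-b(r,p)=p\cdot\theta_3r$. It
follows that the unitaries on $\ell^2(Z)$ given on the standard basis by
\[
\epsilon_z\mapsto e^{i\pi b(p,p)}e(p\cdot Mz)\,\epsilon_{z+\Pi^\perp p}
\]
satisfy (\ref{relation:eq}) for $\theta_3$. Let
$Z_T=\{z\in Z:|z|\le T\}$. Every point of $E^\perp$ is within $\sqrt n$
of $Z$. So for $T>\sqrt n$, the number $\#Z_T/h$ lies between the volumes
of the $d$-dimensional balls of radii $T-\sqrt n$ and $T+\sqrt n$. Take
the projection onto $\ell^2(Z_T)$ with $T=C_0N$. The left side of
(\ref{folner:eq}) is at most $\#Z_{T+N}-\#Z_{T-N}$. This is at most
$\eta'\,\#Z_T$ if $C_0=C_0(n,\eta)$ is large. The rank is at most
$CN^dh$.

Let $\rho$ and $Q$ be the tensor products of these representations and
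projections. There are at most $n+2$ factors, and the relative errors in
(\ref{folner:eq}) add. The bound on the rank follows from
(\ref{budget:eq}).
\end{proof}

\subsection{Comparison of norms}

\begin{lemma}\label{norming:lemma}
There is $\eta=\eta(n)>0$ with the following property. Let $\rho$ and $Q$
satisfy (\ref{folner:eq}), and let $y=\sum_{|p|\le N}b_p\otimes u_p$,
where the $b_p$ are operators on some Hilbert space. Then
\[
\|y\|\le2\sup_{x\in\T^n}
\Bigl\|\sum_pe(p\cdot x)\,b_p\otimes Q\rho(u_p)Q\Bigr\|.
\]
\end{lemma}

\begin{proof}
Conjugation by $\rho(u_p)$ is a unitary representation of $\Ze^n$ on the
Hilbert--Schmidt operators. So
$m(p)=q^{-1}\Tr(Q\rho(u_p)Q\rho(u_p)^*)$ equals $\int e(p\cdot x)\,d\mu(x)$
for a probability measure $\mu$ on $\T^n$. By (\ref{folner:eq}),
$0\le1-m(p)\le\eta$ for $|p|\le N$. Put
\[
y'=\sum_pm(p)\,b_p\otimes u_p=\int(\id\otimes\tau_x)(y)\,d\mu(x).
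\]

The supremum in the statement is the norm of
$\sum_pb_p\otimes e_p\otimes Q\rho(u_p)Q$, where $e_p\in C(\T^n)$ is the
character $p$. The assignment
$e_p\mapsto u_p\otimes\overline{\rho(u_p)}$ defines a $*$-homomorphism
$C(\T^n)\to\cT_\theta\otimes B(\bar\cK)$. Apply it to the middle factor.
Then apply the vector state of $q^{-1/2}\sum_i\bar\zeta_i\otimes\zeta_i$
to the last two factors, where $\zeta_1,\dots,\zeta_q$ is an orthonormal
basis of $Q\cK$. The result is $y'$. Hence $\|y'\|$ is at most the
supremum.

For $|t|\le1/2$ we have the elementary inequality
\[
\min(1,N|t|)^2\le\frac CN\sum_{j=1}^N(1-\cos2\pi jt).
\]
Applying it to each coordinate of $x$ gives
$\int\min(1,N|x|)^2\,d\mu(x)\le C\eta$. By (\ref{bernstein:eq}),
\[
\|y-y'\|\le2\pi\|y\|\int\min(1,N|x|)\,d\mu(x)\le C\sqrt\eta\,\|y\|.
\]
Choose $\eta$ so that $C\sqrt\eta\le1/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{compare:prop}]
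Write $y=\sum_pa_p\otimes u_p$, and take $\rho$ and $Q$ from
Lemma~\ref{folner:lemma} for $\eta=\eta(n)$. Let $\varphi$ be a state of
$A$, with GNS representation $\pi$ and cyclic vector $\xi$. Put
$b_p=\langle\cdot,\xi\rangle\pi(a_p)\xi$. Then
\[
\Bigl\|\sum_pb_p\otimes u_p\Bigr\|^2=\|(\varphi\otimes\id)(y^*y)\|.
\]
Let $\zeta\in Q\cK$ be a unit vector and $x\in\T^n$. Put
$\psi_i=\langle\rho(\tau_x(\cdot))\zeta,\zeta_i\rangle$, with $\zeta_i$
as above. We have
\[
\Bigl\|\sum_pe(p\cdot x)\,\pi(a_p)\xi\otimes Q\rho(u_p)\zeta\Bigr\|^2
=\sum_{i=1}^q\|\pi(y_{\psi_i})\xi\|^2\le q\,\|y\|_w^2.
\]
Lemma~\ref{norming:lemma} now gives
$\|(\varphi\otimes\id)(y^*y)\|\le4q\|y\|_w^2$. Taking the supremum over
$\varphi$ finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{main:thm}}\label{main:sec}

It remains to treat case (3). We prove a more precise statement. Put
\[
\varepsilon_j=2^{-j\beta}\kappa_\theta(2^j),\qquad
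t_j=\sum_{i\ge j}\varepsilon_i.
\]

\begin{theorem}\label{series:thm}
Let $(\cA,\cH,D)$ be a spectral metric space with a $\beta$-H\"older
action of $\T^n$. If $\sum_jj^2\varepsilon_j<\infty$, then its
$\theta$-deformation is a spectral metric space.
\end{theorem}

When $\beta>\beta(\theta)$, the $\varepsilon_j$ decay geometrically. So
this implies Theorem~\ref{main:thm}(3). For the rest of the section we
assume the hypotheses of Theorem~\ref{series:thm}. Constants may now
depend also on $\beta$ and on the constant in (\ref{holder:eq}).

\begin{lemma}\label{jackson:lemma}
For $b\in\cA$ and $j\ge0$ we have $\|\Psi_j(b)\|\le C\,2^{-j\beta}L(b)$.
\end{lemma}

\begin{proof}
This is Jackson's classical argument. Let $N=2^j$ and
\[
b'=\int_{\R^n}G(x)\,(\id-\sigma_{x/N})^{\lceil\beta\rceil}(b)\,dx.
\]
By (\ref{holder:eq}), $\|b'\|\le CN^{-\beta}L(b)$. Expanding the power
shows that $b-b'$ has its frequencies in $\{|p|\le N\}$. Hence
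$\Psi_j(b)=\Psi_j(b')$.
\end{proof}

The derivation $\Delta$ is closable, being a commutator with a
self-adjoint operator. Let $\mathcal B\subseteq A_\theta$ be the domain
of its closure. It is a Banach $*$-algebra for the norm
$\|b\|+L_\theta(b)$, where $L_\theta(b)=\|\Delta(b)\|$. For self-adjoint
$a\in\cA_\theta$ we have
$\Delta(e^{ita})=i\int_0^te^{isa}\Delta(a)e^{i(t-s)a}\,ds$. So if
$f(s)=\int\hat f(t)e^{ist}\,dt$ belongs to $C_c^\infty(\R)$, then
$f(a)\in\mathcal B$ and
\begin{equation}\label{calculus:eq}
L_\theta(f(a))\le L_\theta(a)\int|t\hat f(t)|\,dt.
\end{equation}

The following estimate is the key use of the Leibniz rule. Its point is
that $\|b\|_c$, and not $\|b\|$, appears on the right.

\begin{lemma}\label{quadratic:lemma}
For self-adjoint $b\in\mathcal B$ and $j\ge0$ we have
\[
\|b^2-V_{2^j}(b^2)\|_c\le C\,t_j\,L_\theta(b)\,\|b\|_c.
\]
\end{lemma}

\begin{proof}
By continuity we may assume $b\in\cA_\theta$. Let
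$\psi=\langle\rho(\cdot)\eta,\zeta\rangle$ with $\|\eta\|,\|\zeta\|\le1$,
and let $B(\cH)\otimes\cT_\theta$ act through $\id\otimes\rho$. For unit
vectors $\xi,\xi'\in\cH$,
\[
\langle\delta((b^2)_\psi)\xi,\xi'\rangle=
\langle\Delta(b)\,b(\xi\otimes\eta),\xi'\otimes\zeta\rangle+
\langle\Delta(b)(\xi\otimes\eta),b(\xi'\otimes\zeta)\rangle.
\]
The vectors $b(\xi\otimes\eta)$ and $b(\xi'\otimes\zeta)$ have norm at
most $\|b\|_c$. Hence $L((b^2)_\psi)\le2L_\theta(b)\|b\|_c$. By
(\ref{slice:eq}), $\Psi_i$ commutes with taking slices. So
Lemma~\ref{jackson:lemma} gives
\[
\|\Psi_i(b^2)\|_w\le C\,2^{-i\beta}L_\theta(b)\|b\|_c.
\]
Proposition~\ref{compare:prop} with $N=2^{i+2}$ then gives
$\|\Psi_i(b^2)\|_c\le C\varepsilon_{i+2}L_\theta(b)\|b\|_c$. Now sum over
$i\ge j$.
\end{proof}

\begin{proposition}\label{block:prop}
There are integers $j_1\ge j_0\ge0$, depending only on $n$, with the
following property. If $j\ge j_1$, and $a\in\cA_\theta$ is self-adjoint
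with frequencies in $\{2^j\le|p|\le2^{j+2}\}$, then
\[
\|a\|\le C\,j\,t_{j-j_0}\,L_\theta(a).
\]
\end{proposition}

\begin{proof}
After multiplying $a\neq0$ by a real number, we may assume that
$\|a\|=1$ and that $1$ is in the spectrum of $a$. Put $N=2^j$,
$M=2^{j-j_0}$ and $\ell=20nj+1$.

\emph{Step 1: cutoffs.} Fix a smooth $h:\R\to[0,1]$ which is $0$ on
$(-\infty,0]$ and $1$ on $[1,\infty)$. Put $s_i=\frac12+\frac i{4\ell}$,
and for $1\le i\le\ell$ put
\[
f_i(s)=h\bigl(4\ell(s-s_{i-1})\bigr)-h(s-1),\qquad b_i=f_i(a).
\]
On $[-1,1]$, the function $f_i$ takes values in $[0,1]$, vanishes for
$s\le s_{i-1}$, and equals $1$ for $s\ge s_i$. Hence
\begin{equation}\label{cutoff:eq}
b_{i+1}^2\le b_i^4,\qquad b_i^2\le\tfrac23(1+a).
\end{equation}
By (\ref{calculus:eq}), $L_\theta(b_i)\le C\ell L_\theta(a)$.

\emph{Step 2: each cutoff gains a constant factor.} Let $b=b_i$. We
estimate the three terms in
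\[
b^2=\Phi_N(b^2)+(\id-\Phi_N)V_M(b^2)+(\id-\Phi_N)(\id-V_M)(b^2).
\]
Since $\Phi_N(a)=0$, the element $z=\Phi_N(b^2)$ satisfies
$0\le z\le2/3$ by (\ref{cutoff:eq}). So $z^2\le\frac23z$. Translates of
product states are product states, so
$(\varphi\otimes\psi)(z)\le\|b\|_c^2$ for all states $\varphi,\psi$.
Therefore
\[
\|z\|_c\le\sqrt{2/3}\,\|b\|_c\le0.82\,\|b\|_c.
\]
The element $V_M(b^2)$ has its frequencies in $\{|p|\le2M\}$. By
(\ref{bernstein:eq}) for the norm $\|\cdot\|_c$, the second term has norm
at most $C(M/N)\|b^2\|_c$, with $C$ depending only on $n$. We have
$\|b^2\|_c\le\|b\|_c$, and we fix $j_0$ so that this term is at most
$0.04\,\|b\|_c$. The third term is controlled by
Lemma~\ref{quadratic:lemma}. Using (\ref{cutoff:eq}) once more, we get a
constant $C_1$ such that
\[
\|b_{i+1}\|_c\le\|b_i^2\|_c\le
\bigl(0.86+C_1\ell\,t_{j-j_0}L_\theta(a)\bigr)\|b_i\|_c.
\]

\emph{Step 3: the last cutoff cannot be too small.} Suppose that
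$C_1\ell\,t_{j-j_0}L_\theta(a)\le0.04$. Since $0.81^{20}<2^{-6}$, Step 2
gives
\[
\|b_\ell\|_c^2\le0.81^{\ell-1}\le N^{-6n}.
\]
Consider $y=((1+a)/2)^N\in\cA_\theta$. It has norm $1$, and its
frequencies lie in $\{|p|\le4N^2\}$. So (\ref{coefficient:eq}) gives
$1\le(9N^2)^n\|y\|_c$. On the other hand, $s_\ell=3/4$, and so
$y^2\le b_\ell^2+(7/8)^{2N}$. Thus
\[
1\le(9N^2)^{2n}\bigl(N^{-6n}+(7/8)^{2N}\bigr).
\]
This is false for $j\ge j_1(n)$. For such $j$ we conclude that
$C_1\ell\,t_{j-j_0}L_\theta(a)>0.04\,\|a\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{series:thm}]
Let $a\in\cA_\theta$ be self-adjoint. Then $\Psi_j(a)$ is self-adjoint,
and $L_\theta(\Psi_j(a))\le CL_\theta(a)$. For $k\ge j_1$,
Proposition~\ref{block:prop} gives
\[
\|a-V_{2^k}(a)\|\le\sum_{j\ge k}\|\Psi_j(a)\|\le
C\,L_\theta(a)\sum_{j\ge k}j\,t_{j-j_0}.
\]
By taking real and imaginary parts, we get the same estimate for all
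$a\in\cA_\theta$. The series $\sum_j j\,t_{j-j_0}$ converges because
$\sum_i i^2\varepsilon_i$ does. So Proposition~\ref{criterion:prop}
applies.
\end{proof}

\section{Proof of Theorem~\ref{sharp:thm}}\label{sharp:sec}

Let $F_N=\{p\in\Ze^n:|p|\le N/2\}$, so that $\#F_N\ge N^n/C$.

\subsection{Two estimates for quantum tori}
The first estimate is an inequality of Haagerup type. Its proof is a
large sieve argument.

\begin{lemma}\label{sieve:lemma}
For all scalars $\xi_p$ with $\sum_p|\xi_p|^2\le1$ we have
\[
\Bigl\|\sum_{p\in F_N}\xi_pu_p\Bigr\|\le C\bigl(N^n\nu_\theta(N)\bigr)^{1/4}.
\]
\end{lemma}

\begin{proof}
Let $y=\sum_{p\in F_N}\xi_pu_p$, and define $T$ on $L^2(\cT_\theta)$ by
$Tz=yzy^*$. Testing on functions of $y^*y$ supported near the top of its
spectrum shows that $\|T\|\ge\|y\|^2$. We have
\[
Tu_r=\sum_{|s|\le N}\Bigl(\sum_{p\in F_N}\gamma_{p,s}\,
e(p\cdot\theta r)\Bigr)u_ru_s,
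\]
where $\gamma_{p,s}$ is independent of $r$ and
$|\gamma_{p,s}|=|\xi_p\xi_{p-s}|$. (Here $\xi_p=0$ for $p\notin F_N$.)
In particular $\sum_{p,s}|\gamma_{p,s}|^2\le1$.

Partition $\Ze^n$ into cubes $I=r_0+\{0,\dots,N-1\}^n$. The operator $T$
moves frequencies by at most $N$, so the images of the spaces
$\ell^2(I)$ have supports which overlap at most $3^n$ times. Bounding the
norm on each cube by the Hilbert--Schmidt norm gives
\begin{equation}\label{cubes:eq}
\|T\|^2\le3^n\sup_I\sum_s\sum_{r\in I}
\Bigl|\sum_p\gamma_{p,s}\,e(p\cdot\theta r)\Bigr|^2.
\end{equation}

Fix a Schwartz function $f\ge0$ with $f\ge1$ on $[0,1]^n$ whose Fourier
transform is supported in the unit ball. Bound the indicator function of
$I$ by $f((r-r_0)/N)$, and expand the square. By Poisson summation,
\[
\Bigl|\sum_{r\in\Ze^n}f((r-r_0)/N)\,e((p-p')\cdot\theta r)\Bigr|\le CN^n,
\]
and this sum vanishes unless $\dist(\theta(p-p'),\Ze^n)\le1/N$. For each
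$p\in F_N$, at most $\nu_\theta(N)$ points $p'\in F_N$ satisfy this
condition. By Schur's test, the sum over $r$ in (\ref{cubes:eq}) is at
most $CN^n\nu_\theta(N)\sum_p|\gamma_{p,s}|^2$. Hence
$\|y\|^4\le\|T\|^2\le CN^n\nu_\theta(N)$.
\end{proof}

\begin{lemma}\label{arithmetic:lemma}
If $\theta$ is not rational, then
$\limsup_NN^{-1/2}\kappa_\theta(N)>0$. For almost every $\theta$ we have
$\limsup_NN^{-n/4}\kappa_\theta(N)>0$.
\end{lemma}

\begin{proof}
For the first assertion we may assume that $t=\theta_{12}$ is irrational.
There are infinitely many $N$ with $|t-r/N|\le N^{-2}$ for some integer
$r$ prime to $N$. Fix such an $N$. Suppose that two vectors counted by
$\nu_\theta(N)$ agree in their last $n-2$ coordinates, and let
$(k_1,k_2,0,\dots,0)$ be their difference. Then $|k_i|\le2N$ and
$\dist(tk_i,\Ze)\le2/N$. So $\dist(rk_i/N,\Ze)\le4/N$. This leaves at
most $9$ residues modulo $N$, and hence at most $45$ values, for each
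$k_i$. Thus $\nu_\theta(N)\le CN^{n-2}$, as required.

For $n=2$ the second assertion follows from the first. Let $n\ge3$. Since
$\nu_\theta$ depends only on the entries of $\theta$ modulo $\Ze$, we take
$\theta$ uniformly distributed in a torus. Let $p=kp_0$, where $k\ge1$,
$p_0$ is a primitive vector, and $|p|\le N$. Then $\theta p$ is uniformly
distributed in the image of $p_0^\perp$ in $\T^n$, a subtorus of
$(n-1)$-dimensional volume $|p_0|$. The preimage of this subtorus in
$\R^n$ consists of the hyperplanes $p_0\cdot x\in\Ze$, and at most three
of them meet the ball $|x|\le1/N$. So $p$ is counted by $\nu_\theta(N)$
with probability at most $CN^{1-n}/|p_0|$. There are at most $N/|p_0|$
values of $k$, whence
\[
\int\nu_\theta(N)\,d\theta\le1+CN^{2-n}\sum_{0<|p_0|\le N}|p_0|^{-2}\le C.
\]
By Fatou's lemma, $\liminf_N\nu_\theta(N)<\infty$ for almost every
$\theta$.
\end{proof}

\subsection{The spectral triple}
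The Dirac operator will be assembled from rank-one projections. The norm
of a commutator with such a projection is a standard deviation, a Leibniz
seminorm studied by Rieffel in \cite{Rieffel14}.

Let $\cV_N=\ell^2(F_N)\oplus\Ce$. Let $\T^n$ act by
$\epsilon_p\mapsto e(p\cdot x)\epsilon_p$ on the standard basis of
$\ell^2(F_N)$, and trivially on $\Ce$. We regard
$\mathcal M_N=B(\ell^2(F_N))$ as a corner of $B(\cV_N)$. Let $S_N$ be the
unit sphere of $\cV_N$ with its unitarily invariant probability measure.
For $\xi\in S_N$, let $P_\xi$ be the projection onto $\Ce\xi$. On
$\cV_N\otimes L^2(S_N)=L^2(S_N,\cV_N)$ define
\[
(\tilde D_Nf)(\xi)=P_\xi f(\xi).
\]
This positive operator commutes with the diagonal action of $\T^n$.

\begin{lemma}\label{compress:lemma}
There is a finite-dimensional $\T^n$-invariant subspace
$\cK_N\subseteq L^2(S_N)$ such that the compression $D_N$ of $\tilde D_N$
to $\cV_N\otimes\cK_N$ satisfies
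\[
\|b\|\le5\,\|[D_N,b\otimes1]\|\qquad(b\in\mathcal M_N).
\]
\end{lemma}

\begin{proof}
Put $s(b)=\|[\tilde D_N,b\otimes1]\|=\sup_\xi\|[P_\xi,b]\|$. Suppose that
$b\neq0$ is self-adjoint. Its extreme eigenvalues on $\cV_N$ satisfy
$\lambda_-\le0\le\lambda_+$, because $b$ vanishes on the summand $\Ce$.
Let $\xi$ be the normalized sum of two corresponding unit eigenvectors.
Then
\[
s(b)\ge\|(1-P_\xi)b\xi\|=(\lambda_+-\lambda_-)/2\ge\|b\|/2.
\]
Since $s(b^*)=s(b)$, we get $\|b\|\le4s(b)$ for all $b\in\mathcal M_N$.

The polynomials in $\xi$ and $\bar\xi$ of degree at most $k$ form
finite-dimensional invariant subspaces of $L^2(S_N)$, with dense union.
The corresponding projections commute with $b\otimes1$. So the norms of
the compressed commutators increase to $s(b)$ as $k\to\infty$. By Dini's
theorem the convergence is uniform on the unit sphere of $\mathcal M_N$.
Take $k$ large.
\end{proof}

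Fix $\beta>0$. We define $X=(\cA,\cH,D)$ by
\[
\cA=\Ce1+\bigoplus_{N\ge1}^{\mathrm{alg}}\mathcal M_N,\qquad
\cH=\bigoplus_{N\ge1}\cV_N\otimes\cK_N,\qquad
D=\bigoplus_{N\ge1}(c_N+N^\beta D_N),
\]
where $c_N=\exp(N\dim(\cV_N\otimes\cK_N))$. The element
$a=\lambda+\sum_Nb_N$ acts on the $N$-th summand as
$(\lambda+b_N)\otimes1$, and $\T^n$ acts diagonally. As $D_N\ge0$, the
operator $D^{-s}$ is of trace class for every $s>0$. The algebra $A$ is
the unitization of the $c_0$-sum of the $\mathcal M_N$, so its
irreducible representations are finite-dimensional.

Lemma~\ref{compress:lemma} gives
\begin{equation}\label{decay:eq}
\|b_N\|\le5N^{-\beta}L(a).
\end{equation}
Therefore $X$ is a spectral metric space, by
Proposition~\ref{rieffel:prop}. On $\mathcal M_N$ we have
$\|\sigma_x-\id\|\le2\pi\min(1,N|x|)$. Also
$\min(1,t)^{\lceil\beta\rceil}\le t^\beta$ for $t\ge0$. Together with
(\ref{decay:eq}), this shows that the action is $\beta$-H\"older.

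\subsection{Deformations and products}

\begin{proposition}\label{fail:prop}
If $\limsup_NN^{-\beta}\kappa_\theta(N)>0$, then the $\theta$-deformation
of $X$ is not a spectral metric space. If this upper limit is infinite,
then the deformation has infinite diameter.
\end{proposition}

\begin{proof}
Let $E_{pr}$ be the matrix units of $\mathcal M_N$. Since
$E_{pr}\in\cA_{p-r}$, the element
\[
y_N=\frac1{\#F_N}\sum_{p,r\in F_N}E_{pr}\otimes u_pu_r^*
\]
belongs to $\cA_\theta$. It equals $vv^*$, where
$v=(\#F_N)^{-1/2}\sum_p\epsilon_p\otimes u_p$ is an isometric column. So
the $y_N$ are nonzero, mutually orthogonal projections. Each is at
distance $1/2$ from the scalars, and any two are at distance $1$ in
$A_\theta/\Ce$.

For $\xi\in S_N$, Lemma~\ref{sieve:lemma} gives
\[
\|(P_\xi\otimes1)y_N\|=(\#F_N)^{-1/2}
\Bigl\|\sum_{p\in F_N}\bar\xi_pu_p\Bigr\|\le\frac C{\kappa_\theta(N)}.
\]
The operator $\Delta(y_N)$ is $N^\beta$ times a compression of the
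operator of multiplication by $\xi\mapsto[P_\xi\otimes1,y_N]$. Hence
\[
L_\theta(y_N)\le2N^\beta\sup_\xi\|(P_\xi\otimes1)y_N\|\le
\frac{CN^\beta}{\kappa_\theta(N)}.
\]
Under the first hypothesis, $L_\theta(y_N)$ is bounded along a
subsequence. Under the second, it tends to $0$ along a subsequence. Now
apply Proposition~\ref{rieffel:prop}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp:thm}]
Case (1) follows from Proposition~\ref{fail:prop} and the definition of
$\beta(\theta)$. Cases (2) and (3) follow from
Proposition~\ref{fail:prop} and Lemma~\ref{arithmetic:lemma}.

The external product of $X$ with itself has algebra
$\cA\otimes_{\mathrm{alg}}\cA$. Its Dirac operator on
$\cH\otimes\cH\otimes\Ce^2$ is
$D\otimes1\otimes\gamma_1+1\otimes D\otimes\gamma_2$, where $\gamma_1$
and $\gamma_2$ are anticommuting self-adjoint unitaries. So its seminorm
satisfies
\[
L_\times(y)\le\|(\delta\otimes\id)(y)\|+\|(\id\otimes\delta)(y)\|.
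\]
Let $z_N\in\mathcal M_N\otimes\mathcal M_N$ be the projection onto the
unit vector $(\#F_N)^{-1/2}\sum_p\epsilon_p\otimes\epsilon_p$. For every
$\xi\in S_N$, both $(P_\xi\otimes1)z_N$ and $(1\otimes P_\xi)z_N$ have
norm at most $(\#F_N)^{-1/2}$. As in the proof of
Proposition~\ref{fail:prop}, we get $L_\times(z_N)\le CN^{\beta-n/2}$.
This tends to $0$ when $\beta<n/2$, while $z_N$ stays at distance $1/2$
from the scalars. So the diameter is infinite.
\end{proof}

Corollary~\ref{threshold:cor} follows from Theorems~\ref{main:thm}(3)
and~\ref{sharp:thm}(3).

\begin{remark}\label{gap:remark}
Fix $\theta$ and $\beta$. Consider the assertion that the
$\theta$-deformation of every spectral metric space with a
$\beta$-H\"older action is a spectral metric space. It is true if
$\sum_jj^22^{-j\beta}\kappa_\theta(2^j)<\infty$, by
Theorem~\ref{series:thm}. It is false if $N^{-\beta}\kappa_\theta(N)$
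does not tend to $0$, by Proposition~\ref{fail:prop}. This decides every
case with $\beta\ne\beta(\theta)$, every case with $n=2$, and, for almost
every $\theta$, every $\beta$. We do not know the answer when $n\ge3$,
$\beta=\beta(\theta)$, and $N^{-\beta}\kappa_\theta(N)$ tends to $0$ so
slowly that the series diverges.
\end{remark}

\end{document}
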